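\documentclass[reqno]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\ab}{\alpha,\beta}
\newcommand{\les}{\lesssim}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\Imax}{I_{\max}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A short proof for the 4D NLS with combined terms]{A short proof of scattering for the 4D NLS with combined terms below the energy threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Miao, Zhao and Zheng on scattering and blow-up below the ground state energy for the equation $i\pa_tu+\Delta u=-|u|^2u+|u|^{4/3}u$ in $H^1(\R^4)$. As in the original work, Dodson's theorem on the unperturbed cubic equation is taken as known. The profile decompositions and the critical element are replaced by two a priori inequalities between the $L^4_{t,x}$ norm and a single Strichartz norm. Together they bound the solution directly, with no symmetry assumption and no further scattering criterion.
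\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Cauchy problem
\begin{equation}\label{CNLS}
\left\{
\begin{aligned}
i\pa_tu+\Delta u&=-|u|^2u+|u|^{\frac43}u,\qquad (t,x)\in\R\times\R^4,\\
u(0)&=\vp\in H^1(\R^4).
\end{aligned}
\right.\tag{CNLS}
\end{equation}
The first nonlinear term is focusing and $\dot H^1$-critical, and the second is defocusing and $\dot H^{1/2}$-critical. The flow conserves the mass and the energy,
\[
M(u)=\int_{\R^4}|u|^2\,dx,\qquad
E(u)=\int_{\R^4}\Big(\frac12|\nabla u|^2-\frac14|u|^4+\frac3{10}|u|^{\frac{10}3}\Big)dx .
\]
Dropping the subcritical term leaves the energy-critical equation
\begin{equation}\label{NLS}
i\pa_tv+\Delta v=-|v|^2v,\qquad (t,x)\in\R\times\R^4. \tag{NLS}
\end{equation}
It has the energy $E_c(v)=\frac12\norm{\nabla v}_2^2-\frac14\norm{v}_4^4$ and the stationary solution $W(x)=(1+|x|^2/8)^{-1}$.

For the defocusing energy-critical equation, scattering of all finite energy solutions is due to Bourgain \cite{Bo} in the radial case, and to Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT08}, Ryckman and Visan \cite{RV} and Visan \cite{V} in general. In the focusing case, Kenig and Merle \cite{KM} classified the radial solutions below the ground state in dimensions three to five. Nonradial scattering was proved by Killip and Visan \cite{KV10} for $d\ge5$ and by Dodson \cite{D19} for $d=4$. The recent preprint of Su and Zhao \cite{SZ} treats $d=3$.

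Subcritical perturbations of the defocusing equation were studied by Zhang \cite{Z} and by Tao, Visan and Zhang \cite{TVZ}. For the focusing equation with a defocusing perturbation, Miao, Xu and Zhao \cite{MXZ1,MXZ2} treated radial data for $d=3$ and general data for $d\ge5$. Miao, Zhao and Zheng \cite{MZZ} then settled \eqref{CNLS}. These three papers proceed by concentration compactness. A simpler proof of scattering in the radial three-dimensional case was given by Xu and Zhao \cite{XZ}. Bellazzini, Dinh and Forcella \cite{BDF} avoided concentration compactness for nonradial data when $d=3$ and both powers are energy-subcritical. Both of these works use the Dodson--Murphy method (see \cite{DM}), in which a Morawetz estimate gives smallness on a time average and a separate criterion, based on the dispersive estimate, turns this into scattering.

We use the variational notation of \cite{MZZ}, which goes back to \cite{IMN}. Let
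\[
\Omega=\{(\ab)\in\R^2:\ \alpha\ge0,\ 5\alpha+6\beta\ge0,\ (\ab)\ne(0,0)\}.
\]
For $(\ab)\in\Omega$, the derivative at $\lambda=0$ of the energy of $e^{\alpha\lambda}\vp(e^{-\beta\lambda}x)$ is
\[
K_{\ab}(\vp)=(\alpha+\beta)\big(\norm{\nabla\vp}_2^2-\norm{\vp}_4^4\big)+\Big(\alpha+\frac65\beta\Big)\norm{\vp}_{10/3}^{10/3}.
\]
Put $m_{\ab}=\inf\{E(\vp):\vp\in H^1(\R^4)\setminus\{0\},\ K_{\ab}(\vp)=0\}$ and
\begin{align*}
\K^+_{\ab}&=\{\vp\in H^1(\R^4):\ E(\vp)<m_{\ab},\ K_{\ab}(\vp)\ge0\},\\
\K^-_{\ab}&=\{\vp\in H^1(\R^4):\ E(\vp)<m_{\ab},\ K_{\ab}(\vp)<0\}.
\end{align*}
We say that a global solution \emph{scatters} if $\norm{u(t)-e^{it\Delta}u_\pm}_{H^1}\to0$ as $t\to\pm\infty$ for some $u_\pm\in H^1(\R^4)$. The result to be proved is \cite[Theorem 1.1]{MZZ}.

\begin{thm}\label{thm:main}
Let $(\ab)\in\Omega$, and let $u$ be the maximal solution of \eqref{CNLS}.
\begin{enumerate}
\item If $\vp\in\K^+_{\ab}$, then $u$ is global and scatters. Its norm in $L^4_t(\R;W^{1,8/3}(\R^4))$ is bounded in terms of $E(\vp)$ and $M(\vp)$.
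\item If $\vp\in\K^-_{\ab}$ is radial, then $u$ blows up in finite time, both forward and backward.
\end{enumerate}
\end{thm}

\begin{rem}
Besides textbook inequalities and the local theory, we quote only Dodson's spacetime bound for \eqref{NLS}, stated as Theorem \ref{thm:D} below. That theorem is deep, and its proof uses concentration compactness. The argument of \cite{MZZ} also relies on Dodson's work, in order to exclude profiles at small scales, where the subcritical term disappears. No result of \cite{MZZ} is used here.
\end{rem}

The variational facts we need are collected in one statement. Throughout,
\[
\Lambda=\norm{\nabla W}_2^2=\norm{W}_4^4,\qquad m=E_c(W)=\Lambda/4 .
\]

\begin{prop}\label{prop:var}
For every $(\ab)\in\Omega$ we have $m_{\ab}=m$ and
\[
\K^+_{\ab}=\{E<m,\ \norm{\nabla\vp}_2^2<\Lambda\},\qquad
\K^-_{\ab}=\{E<m,\ \norm{\nabla\vp}_2^2>\Lambda\}.
\]
Both sets are invariant under \eqref{CNLS}, and $\norm{\nabla\vp}_2^2\le4E(\vp)$ on $\K^+_{\ab}$.
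\end{prop}

We may therefore write $\K^\pm$ without indices. To describe the proof of scattering, set
\[
X(I)=L^4_t\big(I;W^{1,8/3}(\R^4)\big).
\]
For a solution in $\K^+$, a compact interval $I$ in its lifespan and $0<\ep\le1$, we show that
\begin{align}
\norm{u}_{X(I)}^4&\le C\big(1+\norm{u}_{L^4_{t,x}(I)}^4\big),\label{A}\\
\norm{u}_{L^4_{t,x}(I)}^4&\le C\big(\ep^{1/5}\norm{u}_{X(I)}^4+e^{2/\ep}\big),\label{B}
\end{align}
where $C$ depends only on the mass and the energy. Taking $\ep$ small then bounds $\norm{u}_{X(I)}$ independently of $I$.

Inequality \eqref{A} holds because $u$ stays close to a solution of \eqref{NLS} on any interval where its $L^4_{t,x}$ norm is small. This comparison argument comes from \cite{Z,TVZ}, and was used on short time intervals for the focusing problem in \cite{XZ}.

Inequality \eqref{B} is an interaction Morawetz estimate, a tool introduced in \cite{CKSTT04}. Our weight is a version of the logarithmically averaged weights of \cite{D15,D19,DM}, which also appear in \cite{MZZ}. Instead of Galilean transformations we use convexity to discard the phase of $u$, as in \cite{CGT,PV}. Su and Zhao \cite{SZ} also combine this reduction to $|u|$ with the sharp Sobolev inequality. The step that shortens the proof is to bound every error term by $\ep\norm{u}_{X(I)}^4$, rather than by a small multiple of $|I|$, so that \eqref{A} absorbs it. Absorption of this kind is familiar for almost periodic solutions, through long-time Strichartz estimates \cite{KV12,D19}. Here it applies to the solution itself.

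Section \ref{sec:basic} contains the basic estimates, the proof of Proposition \ref{prop:var} and the construction of the weight. Blow-up is proved in Section \ref{sec:blowup}, and \eqref{A} in Section \ref{sec:comparison}. In Section \ref{sec:scattering} we prove \eqref{B} and conclude.

\section{Basic estimates and variational method}\label{sec:basic}

\subsection{Basic tools}
We write $\norm{\cdot}_r$ for the norm of $L^r(\R^4)$, and we sum over repeated indices. The sharp Sobolev inequality \cite{Au,Ta} reads
\begin{equation}\label{sob}
\norm{g}_4^2\le\Lambda^{-1/2}\norm{\nabla g}_2^2,\qquad g\in\dot H^1(\R^4).
\end{equation}
We also use the embedding $W^{1,8/3}(\R^4)\subset L^4\cap L^8$. It gives $X(I)\subset L^4_{t,x}(I)$ and, by interpolation, $X(I)\cap L^\infty_tH^1\subset L^6_{t,x}(I)$.

The pairs $(q,r)=(4,\frac83)$ and $(\frac{12}5,\frac{24}7)$ satisfy the admissibility condition $\frac1q+\frac2r=1$. Using their dual exponents, define
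\[
N(I)=L^{4/3}_t\big(I;W^{1,8/5}\big)+L^{12/7}_t\big(I;W^{1,24/17}\big).
\]
The Strichartz estimates \cite{Ca,KT} give, for $t_0\in I$,
\begin{equation}\label{str}
\norm{z}_{X(I)}+\norm{z}_{L^\infty_t(I;H^1)}\les\norm{z(t_0)}_{H^1}+\norm{(i\pa_t+\Delta)z}_{N(I)}.
\end{equation}
H\"older's inequality yields the two nonlinear estimates
\begin{align}
\norm{|u|^\gamma u}_{N(I)}&\les\norm{u}_{L^{3\gamma}_{t,x}(I)}^\gamma\norm{u}_{X(I)},\qquad\gamma\in\{\tfrac43,2\},\label{nl1}\\
\norm{|u|^2u-|v|^2v}_{N(I)}&\les\big(\norm{u}_{X(I)}^2+\norm{v}_{X(I)}^2\big)\norm{u-v}_{X(I)}.\label{nl2}
\end{align}
For \eqref{nl1}, put $|u|^\gamma$ in $L^3_{t,x}$ and note that $\frac13+\frac14=\frac7{12}$ and $\frac13+\frac38=\frac{17}{24}$. For \eqref{nl2}, put two factors in $L^4_tL^8_x$ and the remaining one, which carries the derivative if there is one, in $L^4_tL^{8/3}_x$.

We take the standard local theory as known \cite{Ca,TVZ}. Each $H^1$ datum gives a unique maximal solution $u\in C(\Imax;H^1)$ of \eqref{CNLS}, which depends continuously on the datum. The interval $\Imax$ is open, $u\in X(I)$ for every compact $I\subset\Imax$, and mass and energy are conserved. The same is true for \eqref{NLS}, with $E_c$ in place of $E$.

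\begin{lem}\label{lem:cont}
A maximal $H^1$ solution of \eqref{CNLS} or \eqref{NLS} with $\norm{u}_{X(\Imax)}<\infty$ is global and scatters.
\end{lem}

\begin{proof}
By \eqref{str}, \eqref{nl1} with $\gamma=\frac43$, and \eqref{nl2} with $v=0$,
\[
\norm{e^{-it\Delta}u(t)-e^{-is\Delta}u(s)}_{H^1}\les\norm{u}_{X([s,t])}^3+\norm{u}_{X([s,t])}^{7/3}.
\]
So $e^{-it\Delta}u(t)$ converges in $H^1$ at each end of $\Imax$. At a finite end, local existence would extend the solution. Hence $\Imax=\R$, and the two limits are $u_\pm$.
\end{proof}

\begin{thm}[Dodson \cite{D19}]\label{thm:D}
For each $\kappa\in[0,1)$ there is $L(\kappa)<\infty$ with the following property. If $v_0\in\dot H^1(\R^4)$, $E_c(v_0)\le\kappa m$ and $\norm{\nabla v_0}_2^2<\Lambda$, then the solution of \eqref{NLS} with datum $v_0$ is global and $\norm{v}_{L^6_{t,x}(\R\times\R^4)}\le L(\kappa)$.
\end{thm}

The uniformity in $v_0$ is part of what is proved in \cite{D19}; see the function $C(E)$ in Section 3 of the arXiv version. Indeed, the reduction of \cite[Section 3]{KV10} produces a nonzero almost periodic solution below the ground state as soon as the uniform bound fails, and Dodson shows that there is no such solution.

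\subsection{Variational methods}
Abbreviate
\[
G=\norm{\nabla\vp}_2^2,\qquad Q=\norm{\vp}_4^4,\qquad P=\norm{\vp}_{10/3}^{10/3},
\]
so that $E=\frac12G-\frac14Q+\frac3{10}P$, and $Q\le G^2/\Lambda$ by \eqref{sob}.

\begin{proof}[Proof of Proposition \ref{prop:var}]
On $\Omega$ we have $6(\alpha+\beta)=\alpha+(5\alpha+6\beta)>0$. Thus $K_{\ab}$ is a positive multiple of
\[
K=G-Q+\theta P,\qquad\text{where}\quad\theta=\frac{5\alpha+6\beta}{5(\alpha+\beta)}=\frac65-\frac{\alpha}{5(\alpha+\beta)}\in\Big[0,\frac65\Big].
\]
The identity
\begin{equation}\label{EK}
E=\tfrac14K+\tfrac14G+\big(\tfrac3{10}-\tfrac\theta4\big)P
\end{equation}
and the inequality $G-K\le Q\le G^2/\Lambda$ give two implications:
\begin{itemize}
\item[(a)] if $K\ge0$, then $G\le4E$;
\item[(b)] if $K\le0$ and $\vp\ne0$, then $G\ge\Lambda$, with strict inequality if $K<0$.
\end{itemize}
Together they show that $m_{\ab}\ge\Lambda/4$.

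For the converse, let $\delta>0$. Approximating $cW$ in $\dot H^1$, with $c$ slightly larger than $1$, we find $\vp\in H^1$ with $G<Q$ and $G<\Lambda+\delta$. The scaling $\vp\mapsto\lambda\vp(\lambda\,\cdot)$ preserves $G$ and $Q$ and multiplies $P$ by $\lambda^{-2/3}$. So we may also assume that $P<\delta$ and $K(\vp)<0$. Since $K(s\vp)>0$ for small $s>0$, there is $s\in(0,1)$ with $K(s\vp)=0$. Then \eqref{EK} gives $m_{\ab}\le E(s\vp)\le\frac14(\Lambda+\delta)+\delta$. Hence $m_{\ab}=m$.

Now (a) gives $G\le4E<\Lambda$ on $\K^+_{\ab}$, and (b) gives $G>\Lambda$ on $\K^-_{\ab}$. These two sets partition $\{E<m\}$, so they have the stated form, and $G\ne\Lambda$ whenever $E<m$. Invariance follows from conservation of energy and continuity of $t\mapsto\norm{\nabla u(t)}_2$.
\end{proof}

For a solution with datum $\vp\in\K^+\cup\K^-$ we shall write
\[
\kappa=\max\{E(\vp),0\}/m\in[0,1).
\]

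\subsection{The Morawetz weight}
Let $\rho=|u|^2$ and $p=\im(\bar u\nabla u)$. Solutions of \eqref{CNLS} obey the local conservation laws
\begin{equation}\label{laws}
\begin{aligned}
\pa_t\rho&=-2\pa_kp_k,\\
\pa_tp_j&=-2\pa_k\re(\pa_j\bar u\,\pa_ku)+\tfrac12\pa_j\Delta\rho+\pa_j\big(\tfrac12|u|^4-\tfrac25|u|^{\frac{10}3}\big).
\end{aligned}
\end{equation}
For $H^1$ solutions these hold in the sense of distributions. To see this, mollify in $x$ and note that the nonlinearity is in $L^2_{t,x}$ on compact time intervals. All the densities in \eqref{laws} are continuous in time with values in $L^1$, so \eqref{laws} may be tested against smooth functions that are bounded together with their derivatives. In particular, if $\nabla a$ is such a function and $a_{jk}=\pa_j\pa_ka$, then
\begin{equation}\label{vir}
\begin{aligned}
\frac d{dt}\int\nabla a\cdot p\,dx=\int\Big[&2a_{jk}\re(\pa_j\bar u\,\pa_ku)-\tfrac12(\Delta^2a)\rho\\
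&-\Delta a\,\big(\tfrac12|u|^4-\tfrac25|u|^{\frac{10}3}\big)\Big]dx .
\end{aligned}
\end{equation}

One family of weights will serve for both parts of Theorem \ref{thm:main}. Fix a smooth nonincreasing function $\psi$ on $\R$ with $\psi=1$ on $(-\infty,0]$ and $\psi=0$ on $[1,\infty)$. For $0<\ep\le1$ put
\[
\chi(x)=\psi(\ep\log|x|),\qquad \chi(0)=1.
\]
Let $a$ be the radial function with $\pa_r^2a=\chi^2$ and $a=|x|^2/2$ on the unit ball. Then $\nabla a$ is smooth and bounded together with all its derivatives.

\begin{lem}\label{lem:weight}
With constants independent of $\ep$,
\begin{gather}
|\nabla a|\le e^{1/\ep},\qquad\chi^2\,\mathrm{Id}\le D^2a\le\mathrm{Id},\label{w1}\\
\Delta a\le4\chi^2+C\ep,\qquad|\Delta\chi|+|\Delta^2a|\le C\ep|x|^{-2}.\label{w2}
\end{gather}
\end{lem}

\begin{proof}
We have $\nabla a=x\,h(x)$ with $h(x)=\int_0^1\chi(sx)^2\,ds$. The Hessian has the radial eigenvalue $\chi^2$ and the triple angular eigenvalue $h$, so $\Delta a=\chi^2+3h$. Since $\chi$ is radially nonincreasing and vanishes for $|x|\ge e^{1/\ep}$, we get $\chi^2\le h\le1$ and \eqref{w1}. Since $\psi^2$ is Lipschitz,
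\[
h(x)-\chi(x)^2\le C\ep\int_0^1|\log s|\,ds=C\ep,
\]
which is the first bound in \eqref{w2}. Differentiation gives $|\Delta\chi|+|\Delta(\chi^2)|\le C\ep|x|^{-2}$. The same bound then holds for $\Delta h(x)=\int_0^1s^2(\Delta(\chi^2))(sx)\,ds$, and hence for $\Delta^2a$.
\end{proof}

\section{Blow-up in $\K^-$}\label{sec:blowup}

We follow the localized virial argument of Ogawa and Tsutsumi \cite{OT}. As in \cite{BHL}, we conclude from a differential inequality for the virial action itself.

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
By uniqueness, $u(t)$ is radial. Take $\ep=1$ in Lemma \ref{lem:weight} and put
\[
a_R(x)=R^2a(x/R),\qquad V(t)=\int\nabla a_R\cdot p\,dx .
\]
Then $0\le D^2a_R\le\mathrm{Id}$ everywhere, $D^2a_R=\mathrm{Id}$ for $|x|\le R$, and $|\Delta^2a_R|\le CR^{-2}$. With $G$, $Q$, $P$, $M$, $E$ evaluated at $u(t)$, identity \eqref{vir} gives
\[
V'\le2G-2Q+\tfrac85P+CR^{-2}M+2\int_{|x|>R}|u|^4\,dx .
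\]
Here $2G-2Q+\frac85P=8E-2G-\frac45P$. The radial Sobolev inequality $|x|^3|u|^2\les\norm{u}_2\norm{\nabla u}_2$ of \cite{St} bounds the last integral by $CR^{-3}M^{3/2}G^{1/2}$.

By Proposition \ref{prop:var} we have $G>\Lambda$ at all times, so $8E\le2\kappa\Lambda\le2\kappa G$. If $R$ is large in terms of $\kappa$ and $M$, it follows that
\[
V'\le-2(1-\kappa)G+CR^{-2}M+CR^{-3}M^{3/2}G^{1/2}\le-(1-\kappa)G .
\]
On the other hand, \eqref{w1} gives $1+V^2\le(\Lambda^{-1}+e^2R^2M)G$. Therefore $(\arctan V)'\le-c$ on $\Imax$ for some $c>0$, and $|\Imax|\le\pi/c$.
\end{proof}

\section{Comparison with the energy-critical flow}\label{sec:comparison}

From now on $u$ is the maximal solution with datum $\vp\in\K^+$. Constants may depend on $\kappa$ and $M(\vp)$, but never on a time interval or on $\ep$. By Proposition \ref{prop:var},
\begin{equation}\label{trap}
\norm{\nabla u(t)}_2^2\le\kappa\Lambda,\qquad E_c(u(t))\le E(\vp)=\kappa m,\qquad t\in\Imax .
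\end{equation}

\begin{lem}\label{lem:v}
There is a constant $A$ such that, for each $t_0\in\Imax$, the solution $v$ of \eqref{NLS} with $v(t_0)=u(t_0)$ is global in $H^1$ and satisfies $\norm{v}_{X(\R)}\le A$.
\end{lem}

\begin{proof}
By \eqref{trap} and Theorem \ref{thm:D}, the $H^1$ solution $v$ has $L^6_{t,x}$ norm at most $L(\kappa)$ on its lifespan. Divide the lifespan into $O(1+L(\kappa)^6)$ intervals on which this norm is below a small absolute constant. On each compact subinterval $I$ of one of them, \eqref{str} and \eqref{nl1} with $\gamma=2$ give
\[
\norm{v}_{X(I)}+\norm{v}_{L^\infty_t(I;H^1)}\les\min_{t\in I}\norm{v(t)}_{H^1}.
\]
Iterate over the intervals, starting from $\norm{v(t_0)}_{H^1}^2\le M(\vp)+\Lambda$, and apply Lemma~\ref{lem:cont}.
\end{proof}

\begin{prop}\label{prop:A}
For every compact interval $I\subset\Imax$,
\[
\norm{u}_{X(I)}^4\les1+\norm{u}_{L^4_{t,x}(I)}^4 .
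\]
\end{prop}

\begin{proof}
It suffices to find $\eta>0$, depending only on $A$, such that
\begin{equation}\label{small}
\norm{u}_{L^4_{t,x}(I)}\le\eta\quad\Longrightarrow\quad\norm{u}_{X(I)}\le A+1 .
\end{equation}
Indeed, a general $I$ splits into at most $1+\eta^{-4}\norm{u}_{L^4_{t,x}(I)}^4$ intervals to which \eqref{small} applies, and $\norm{u}_X^4$ is additive over intervals.

So let $I=[t_0,T]$ satisfy the hypothesis of \eqref{small}. Let $v$ be as in Lemma \ref{lem:v}, and put $y(t)=\norm{u-v}_{X([t_0,t])}$. This function is continuous and nondecreasing, and $y(t_0)=0$. For $\sigma\in(0,1]$ to be fixed below, choose $t_0<t_1<\dots<t_J=T$ with
\[
\norm{v}_{X([t_{j-1},t_j])}\le\sigma,\qquad J\le J_0:=1+(A/\sigma)^4 .
\]
Suppose that $t\in[t_{j-1},t_j]$ and $y(t)\le\sigma$. We apply \eqref{str} on $[t_0,t]$ to
\[
(i\pa_t+\Delta)(u-v)=-\big(|u|^2u-|v|^2v\big)+|u|^{\frac43}u .
\]
Estimate the cubic difference by \eqref{nl2}, separately on $[t_0,t_{j-1}]$ and $[t_{j-1},t]$, and the last term by \eqref{nl1}. This gives, with an absolute constant $C_0$,
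\[
y(t)\le C_0\big[(A+1)^2y(t_{j-1})+\sigma^2y(t)+(A+1)\eta^{4/3}\big].
\]
Fix $\sigma$ so that $C_0\sigma^2\le\frac12$, and let $D=1+2C_0(A+1)^2$. Then
\[
y(t)+\eta^{4/3}\le D\big(y(t_{j-1})+\eta^{4/3}\big).
\]
By induction on $j$, the bound $y(t)\le\sigma$ therefore implies $y(t)\le D^{J_0}\eta^{4/3}$. Choose $\eta$ with $D^{J_0}\eta^{4/3}\le\sigma/2$. By continuity $y(T)\le\sigma\le1$, which proves \eqref{small}.
\end{proof}

\section{GWP and scattering in $\K^+$}\label{sec:scattering}

\subsection{The interaction Morawetz estimate}

\begin{prop}\label{prop:B}
For every compact interval $I\subset\Imax$ and every $0<\ep\le1$,
\[
\norm{u}_{L^4_{t,x}(I)}^4\les\ep^{1/5}\norm{u}_{X(I)}^4+e^{2/\ep}.
\]
\end{prop}

\begin{proof}
With $a$ and $\chi$ as in Lemma \ref{lem:weight}, define
\begin{align*}
\mathcal M(t)&=\iint\rho(t,y)\,\nabla a(x-y)\cdot p(t,x)\,dx\,dy,\\
Z(t)&=\iint_{|x-y|\le1}\rho(t,x)\rho(t,y)\,dx\,dy .
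\end{align*}
By \eqref{w1} and \eqref{trap},
\begin{equation}\label{Mbound}
|\mathcal M(t)|\le e^{1/\ep}\norm{u(t)}_2^3\norm{\nabla u(t)}_2\les e^{1/\ep}.
\end{equation}
In what follows we suppress $t$, and the derivatives of $a$ are evaluated at $x-y$.

\smallskip
\emph{Step 1: removing the phase.} From \eqref{laws} and \eqref{vir},
\begin{align*}
\mathcal M'={}&2\iint a_{jk}\big[\rho(y)\re(\pa_j\bar u\,\pa_ku)(x)-p_j(x)p_k(y)\big]dx\,dy\\
&-\iint\rho(y)\Big[\tfrac12(\Delta^2a)\rho(x)+\Delta a\,\big(\tfrac12|u(x)|^4-\tfrac25|u(x)|^{\frac{10}3}\big)\Big]dx\,dy .
\end{align*}
Let $f=|u|\in H^1$. Put $b=p/f$ where $f\ne0$, and $b=0$ elsewhere. Then $b\in L^2$ and, almost everywhere,
\[
p=fb,\qquad\re(\pa_j\bar u\,\pa_ku)=\pa_jf\,\pa_kf+b_jb_k .
\]
Since $a_{jk}$ is even, the terms of $\mathcal M'$ that contain $b$ add up to
\[
\iint a_{jk}\,\zeta_j\zeta_k\,dx\,dy,\qquad\zeta=f(y)b(x)-f(x)b(y).
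\]
This is nonnegative because $a$ is convex. The term containing $|u|^{10/3}$ is nonnegative as well. Discarding both, and using $D^2a\ge\chi^2\mathrm{Id}$, we obtain $\mathcal M'\ge\int\rho(y)H(y)\,dy$, where
\[
H(y)=\int\Big[2\chi_y^2|\nabla f|^2-\tfrac12(\Delta a)f^4-\tfrac12(\Delta^2a)f^2\Big]dx,\qquad\chi_y(x)=\chi(x-y).
\]

\smallskip
\emph{Step 2: coercivity.} Fix $y$ and let $g=\chi_yf$. Integration by parts gives
\[
\int\chi_y^2|\nabla f|^2\,dx=\norm{\nabla g}_2^2+\int\chi_y(\Delta\chi_y)f^2\,dx .
\]
Hence, by \eqref{w2},
\[
H(y)\ge2\Big(\norm{\nabla g}_2^2-\int f^2g^2\,dx\Big)-C\ep\int\Big(f(x)^4+\frac{f(x)^2}{|x-y|^2}\Big)dx .
\]
By \eqref{sob}, applied to both $u$ and $g$, and by \eqref{trap},
\[
\int f^2g^2\,dx\le\norm{u}_4^2\norm{g}_4^2\le\Lambda^{-1}\norm{\nabla u}_2^2\norm{\nabla g}_2^2\le\kappa\norm{\nabla g}_2^2 .
\]
Moreover, $g=f$ on the unit ball about $y$, so
\[
\norm{\nabla g}_2^2\gtrsim\norm{g}_4^2\gtrsim\int_{|x-y|\le1}\rho(x)\,dx .
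\]
Multiply the resulting lower bound for $H(y)$ by $\rho(y)$ and integrate in $y$. The Hardy--Littlewood--Sobolev inequality gives
\[
\iint\frac{\rho(x)\rho(y)}{|x-y|^2}\,dx\,dy\les\norm{\rho}_{4/3}^2=\norm{u}_{8/3}^4 .
\]
Since $\kappa<1$, we find
\[
\mathcal M'\ge cZ-C\ep\big(M(\vp)\norm{u}_4^4+\norm{u}_{8/3}^4\big)\ge cZ-C\ep\norm{u}_{W^{1,8/3}}^4
\]
for some $c>0$. Integrating over $I$ and using \eqref{Mbound},
\begin{equation}\label{Zbound}
\int_IZ\,dt\les e^{1/\ep}+\ep\norm{u}_{X(I)}^4 .
\end{equation}

\smallskip
\emph{Step 3: from $Z$ to the $L^4$ norm.} For $0<\ell\le1$, let $\rho_\ell(x)$ be the average of $\rho$ over the ball of radius $\ell$ about $x$. Then
\[
\int\rho\,\rho_\ell\,dx\les\ell^{-4}Z,\qquad\norm{\rho-\rho_\ell}_2\le\ell\norm{\nabla\rho}_2 .
\]
Both $\norm{\rho}_2=\norm{u}_4^2$ and $\norm{\nabla\rho}_2\le2\norm{u}_8\norm{\nabla u}_{8/3}$ are at most $C\norm{u}_{W^{1,8/3}}^2$. Therefore
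\[
\norm{u}_4^4=\int\rho\,\rho_\ell\,dx+\int\rho\,(\rho-\rho_\ell)\,dx\les\ell^{-4}Z+\ell\norm{u}_{W^{1,8/3}}^4 .
\]
Take $\ell=\ep^{1/5}$, integrate over $I$ and insert \eqref{Zbound}. Since $\ep^{-4/5}\le e^{1/\ep}$, the proposition follows.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let $I\subset\Imax$ be compact, so that $\norm{u}_{X(I)}$ is finite. Propositions \ref{prop:A} and \ref{prop:B} give
\[
\norm{u}_{X(I)}^4\le C_1\big(\ep^{1/5}\norm{u}_{X(I)}^4+e^{2/\ep}\big),\qquad0<\ep\le1,
\]
where $C_1\ge1$ depends only on $\kappa$ and $M(\vp)$. With $\ep=(2C_1)^{-5}$ we obtain
\[
\norm{u}_{X(I)}^4\le2C_1\exp(64\,C_1^5).
\]
The right side does not depend on $I$, so the same bound holds on $\Imax$. By Lemma~\ref{lem:cont}, $u$ is global and scatters.
\end{proof}

\end{document}
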